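\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\jj}{\mathfrak{j}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diam}{diam}

\title{Optimal Volume-Independent Error Bounds for Energy-Truncated Effective Hamiltonians in Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

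\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine the optimal exponential accuracy of energy truncation for $k$-local quantum spin systems of local strength $\jj$ and arbitrary range. Let $\bar H$ be obtained from $H$ by truncating the energy outside a finite region at level $M$. On the spectral subspace $\bar H\le p$, both the operator norm of $H-\bar H$ and the leakage into higher energies of $H$ are $O(e^{-s(M-p)})$ for every
\[
s<\lambda_*=\frac{\pi}{4(k-1)\jj},
\]
and the eigenvalue error is $O(e^{-2s(M-p)})$. These bounds are uniform in the volume and hold in the GNS representation of any infinite-volume ground state. For the norm and the leakage, the rate $\lambda_*$ cannot be increased for any $k\ge2$. We also find the exact energy threshold below which a volume-uniform norm bound holds.

For chains of range $\rr$, the worst-case error improves to $\exp(-(1+o(1))M\log M/(2\jj\rr))$, again with the optimal constant. In two dimensions it is only exponentially small, even for gapped nearest-neighbor ground states.
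\end{abstract}

\section{Introduction}
Polynomial approximations of ground-state projections work best for Hamiltonians of small norm. Proofs of area laws therefore often begin by cutting off the large energies away from a region of interest \cite{AKLV,ALVV,KS}. One writes $H=H_X+K$, where $H_X$ collects the interactions inside a finite region $X$, and replaces $H$ by
\[
\bar H=H_X+\min(K,M).
\]
The question is how well $\bar H$ reproduces $H$ at energies up to $p$, uniformly in the size of the system.

Arad, Kuwahara, and Landau \cite{AKL} stated an exponential bound on $\|(H-\bar H)E^{\bar H}(-\infty,p]\|$ for a truncation of this kind, and asked how tight their estimates are. Ukai \cite{Ukai} found an example in which this norm diverges with the volume, and proved a weaker spectral-overlap estimate that survives the thermodynamic limit. Here we recover the norm estimate wherever it can hold in general, and we find its optimal decay rate.

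\subsection{Where the volume dependence occurs}
Normalize the ground-state energy to zero. For finite-range interactions, \cite[Theorems 3.2 and 4.3]{Ukai} give, for $q>p\ge-2\|H_X\|$,
\begin{equation}\label{eq_Ukai}
\|E^H[q,\infty)E^{\bar H}(-\infty,p]\|\le\frac{p+2\|H_X\|+\delta}{q+2\|H_X\|},
\end{equation}
together with a variant for windows centered at zero. Here
\[
\delta=2\sqrt2\,(M+5\|H_X\|+q)\,e^{-\lambda_{\rm U}(M-2p-18\|H_X\|)},\qquad
\lambda_{\rm U}=\frac1{4\jj(N_\Phi+|X|)},
\]
and $N_\Phi$ is the maximal size of a ball whose radius is the interaction range. For fixed $p>-2\|H_X\|$ and $q$, this bound does not tend to zero as $M\to\infty$. Moreover, its rate deteriorates as $X$ grows.

The example in \cite[Appendix A]{Ukai} has $p=M+\min\sigma(H_X)$. We show that this value is exactly the threshold: the norm is bounded uniformly in the volume at every smaller $p$.

\subsection{Weighted-energy method and main results}
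Our results follow from a bound on
\[
\|e^{sK}E^{\bar H}(-\infty,p]\|.
\]
The weight $e^{sK}$ is built from the untruncated operator, and it commutes with $\min(K,M)$. The only input needed is a lower bound on the self-adjoint part of $e^{sK}H_Xe^{-sK}$. This is an energy-space form of the method of Combes and Thomas \cite{CT} and Agmon \cite{Agmon}.

We obtain that input by deleting one site at a time, as in the cavity method, and estimating only self-adjoint parts. This leads to the equation $\theta'=2\jj\cosh((k-1)\theta)$, whose solution starting at zero blows up at $\lambda_*$. The resulting imaginary-time estimate is saturated by Pauli interactions on trees.

\paragraph{Informal reading of the main estimates.}
Let $b_X$ be the sum of the norms of the terms of $H_X$. For $s<\lambda_*$ and large $M-p$, Theorems \ref{thm_main} and \ref{thm_eig} say that
\[
\text{norm error and leakage}\lesssim e^{-s(M-p-C_sb_X)},\qquad
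\text{eigenvalue error}\lesssim e^{-2s(M-p-C_sb_X)}.
\]
For example, $C_s=3$ is allowed when $s=\lambda_*/2$. No gap and no spatial decay of the interaction are assumed.
\bigskip

Theorem \ref{thm_opt} shows that $\lambda_*$ is the best rate in $M-p$ for the norm error and the leakage. Theorem \ref{thm_range} gives the true order of all three errors for finite-range interactions in each dimension. Theorem \ref{thm_inf} is the infinite-volume result.

The optimality of $\lambda_*$ concerns bounds that hold for all $p$. We do not determine the best exponential constant at a fixed value of $p$, on a fixed lattice of dimension at least two, or for the eigenvalue error.

\subsection{Relation to previous finite-volume work}
In our normalization, the effective-Hamiltonian estimate of \cite{AKL} has rate $1/(4k\jj)$. It rests on a commutator expansion that converges for imaginary times below $1/(2k\jj)$. Appendix \ref{S_block} proves a corrected form of that estimate, with any rate below $\lambda_*$. It also covers the truncation of several blocks, which Kuwahara and Saito \cite{KS} analyzed for gapped ground states. Another volume-independent reduction for gapped ground states appears in \cite{Kuwahara}.

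For two-body terms of norm at most $J$ on a graph of degree $z$, Avdoshkin and Dymarsky \cite{AD} control imaginary times up to $(2J)^{-1}\log\frac{z-1}{z-2}$. Our value $\pi/(4zJ)$ is larger for $z\ge5$. Entire analyticity in one dimension is due to Araki \cite{Araki}, and our one-dimensional commutator count follows \cite{Bouch,AD}; the new step there is the transfer to $\bar H$. Bouch \cite{Bouch} used anticommuting Pauli interactions, and lattice trees with very many growth orders, to produce a complex-time singularity in two dimensions; see also \cite{Tasaki}. Our lower bounds borrow both devices.

\subsection{Relation to previous infinite-volume work}
Energy truncation in a GNS representation was studied for gapped ground states in \cite{LYZZ}, and for general spectral windows in \cite{Ukai}. We use the setting of \cite{Ukai} and, as in that paper, reach imaginary time by analytic continuation from real time. The long-range case, left aside in \cite[Remark 2.2]{Ukai}, is included here. Remark \ref{rmk_compare} compares the two bounds.

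\subsection{Organization of the paper}
Section \ref{S_notation} fixes the notation and records an overlap lemma. Sections \ref{S_finite} and \ref{S_infinite} treat finite and infinite systems. Appendix \ref{S_opt} proves that $\lambda_*$ is optimal, Appendix \ref{S_range} treats finite-range interactions, and Appendix \ref{S_block} applies the method to block truncations.

\section{Notation and general setup}\label{S_notation}
Let $\Gamma$ be a countable set of sites, each carrying the space $\mathbb C^d$. For a finite set $S\Subset\Gamma$, let $\mathcal A_S$ be the algebra of observables on $S$. An interaction assigns to each nonempty $Z\Subset\Gamma$ a self-adjoint $\Phi(Z)\in\mathcal A_Z$, and we put $H_S:=\sum_{Z\subset S}\Phi(Z)$.

\begin{assumption}\label{ass}
There are an integer $k\ge2$ and a number $\jj>0$ such that
\begin{itemize}
\item ($k$-local) $\Phi(Z)=0$ whenever $|Z|>k$;
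\item (bounded) $\sum_{Z\ni x}\|\Phi(Z)\|\le\jj$ for every $x\in\Gamma$.
\end{itemize}
\end{assumption}

We define
\[
\lambda_*:=\frac{\pi}{4(k-1)\jj},\qquad
\theta(s):=\frac1{k-1}\log\Big(\sec\frac{\pi s}{2\lambda_*}+\tan\frac{\pi s}{2\lambda_*}\Big)\quad(0\le s<\lambda_*).
\]
Then $\theta(0)=0$, $\theta(s)\to\infty$ as $s\uparrow\lambda_*$, and
\begin{equation}\label{eq_ode}
\theta'(s)=2\jj\cosh((k-1)\theta(s))=2\jj\sec\frac{\pi s}{2\lambda_*}.
\end{equation}

For $X\Subset\Gamma$, set $b_X:=\sum_{Z\subset X}\|\Phi(Z)\|\le\jj|X|$ and $m_X:=\min\sigma(H_X)$. Let $v(s)$ be the smallest of the numbers
\begin{equation}\label{eq_v}
b_X\cosh(k\theta(s)),\qquad \|H_X\|\cosh(|X|\theta(s)),\qquad -m_X+28\,b_X(s/\lambda_*)^2,
\end{equation}
where the third is included only if $s\le\lambda_*/2$. Since $e^{k\theta(\lambda_*/2)}\le(1+\sqrt2)^2$, we have $v(\lambda_*/2)\le3b_X$.

We write $E^A(J)$ for the spectral projections of a self-adjoint operator $A$. We also write $\re B:=(B+B^*)/2$ and $y_+:=\max(y,0)$.

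\subsection{A preliminary lemma on spectral overlap}
We use two forms of the Davis--Kahan inequality \cite{DK}.

\begin{lemma}\label{lem_DK}
Let $A,B$ be self-adjoint and bounded below. Let $q>p$, let $F:=E^B(-\infty,p]$, and let $Q$ be a spectral projection of $A$.
\begin{itemize}
\item[(i)] If $Q\le E^A[q,\infty)$, the range of $F$ lies in $\Dom A$, and $(A-B)F$ is bounded, then $(q-p)\|QF\|\le\|Q(A-B)F\|$.
\item[(ii)] If $A,B$ are bounded and $QBQ\ge qQ$, then $(q-p)\|QF\|\le\|(A-B)(I-Q)\|$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $F\ne0$ and, after a common shift, $B\ge0$. Then $0\le p<q$ and $\|QBF\|\le p\|QF\|$. In case (i),
\[
q\|QF\|\le\|QAF\|\le\|Q(A-B)F\|+p\|QF\|.
\]
In case (ii),
\[
q\|QF\|\le\|QBQF\|\le p\|QF\|+\|QB(I-Q)\|,
\]
and $QB(I-Q)=Q(B-A)(I-Q)$.
\end{proof}

\section{Finite Systems}\label{S_finite}
\subsection{Setup}
Fix $X\subset\Lambda\Subset\Gamma$, and put $H:=H_\Lambda-\min\sigma(H_\Lambda)$ and $K:=H-H_X$.

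\begin{definition}[Energy-truncated Hamiltonian]\label{def}
For $M\in\mathbb R$, set
\[
\bar H:=H_X+\min(K,M),\qquad D:=H-\bar H=(K-M)_+.
\]
We abbreviate $P_p:=E^H(-\infty,p]$ and $\bar P_p:=E^{\bar H}(-\infty,p]$.
\end{definition}

When $M>\|H_X\|$ and $X$ is a boundary region, this is the truncation of \cite{Ukai}. Let $0=\epsilon_0\le\epsilon_1\le\cdots$ and $\bar\epsilon_0\le\bar\epsilon_1\le\cdots$ be the eigenvalues of $H$ and $\bar H$, with orthonormal eigenvectors $\psi_j$ and $\bar\psi_j$.

\subsection{Main Theorem}
For $0<s<\lambda_*$ and $p<M-v(s)$, we set
\begin{equation}\label{eq_eta}
t:=M-p-v(s),\qquad \eta=\eta(p):=\max\{1,(2st)^{-1/2}\}\,e^{-st}.
\end{equation}
Thus $\eta=e^{-s(M-p-v(s))}$ as soon as $t\ge1/(2s)$.

\begin{theorem}\label{thm_main}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[(i)] For $0<s<\lambda_*$, $p<M-v(s)$ and $P\in\{P_p,\bar P_p\}$,
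\[
\|(H-\bar H)P\|\le\frac{\eta}{es},\qquad \|(H-\bar H)^{1/2}P\|^2\le\frac{\eta^2}{2es}.
\]
\item[(ii)] For the same $s,p$ and every $q>p$,
\[
\|E^H[q,\infty)\,\bar P_p\|\le\frac\eta e+\frac{\eta^2}{2s(q-p)}.
\]
\item[(iii)] Whenever $\gamma:=M+m_X-p>0$, the norm $\|(H-\bar H)\bar P_p\|$ is bounded by a constant depending only on $k,\jj,b_X$ and $\gamma$.
\end{itemize}
\end{theorem}

Part (iii) fails at $\gamma=0$. The Ising chain of length $2N$ in \cite[Appendix A]{Ukai} has $m_X=0$ and $\|(H-\bar H)\bar P_M\|\ge4N-4-M$.

\begin{remark}\label{rmk_compare}
Whenever the right-hand side of \eqref{eq_Ukai} is less than one, part (ii) gives a bound smaller than its remainder term alone. To see this, take $k=\max\{2,N_\Phi\}$ and $s=\lambda_{\rm U}$, and write $h=\|H_X\|$. By \eqref{eq_ode}, $|X|\theta(s)\le\frac12\sec\frac12$, so $v(s)\le2h$. The hypothesis gives $\delta<q-p\le q+2h$, and hence $s(M-2p-18h)>1$. Both $t$ and $M$ are at least $M-2p-18h$. It follows that $\delta\ge2\sqrt2(M+5h+q)\eta$ and $s(q-p)>2\sqrt2\eta$. The bound in (ii) is therefore less than $\eta\le\delta/(q+2h)$.
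\end{remark}

\begin{theorem}\label{thm_eig}
Let $s,p,\eta$ be as in \eqref{eq_eta}.
\begin{itemize}
\item[(i)] If $\bar\epsilon_j\le p$, and in particular if $\epsilon_j\le p$, then
\[
\epsilon_j-\frac{\eta^2}{2es}\le\bar\epsilon_j\le\epsilon_j.
\]
\item[(ii)] If $p=0$ and $\epsilon_1=\Delta>0$, then
\[
\sqrt{1-|\langle\psi_0,\bar\psi_0\rangle|^2}\le\frac\eta e+\frac{\eta^2}{2s\Delta}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i): Since $\bar H\le H$, we have $\bar\epsilon_j\le\epsilon_j$. By Theorem \ref{thm_main}(i), every unit vector $\psi$ in the span of $\bar\psi_0,\dots,\bar\psi_j$ satisfies $\langle\psi,H\psi\rangle\le\bar\epsilon_j+\eta^2/(2es)$. The min-max principle gives the other inequality.

(ii): Apply Theorem \ref{thm_main}(ii) with $q=\Delta$, noting that $\bar\epsilon_0\le0$.
\end{proof}

To state the optimality results, fix a window width $w>0$ and consider the three errors
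\[
\E_1:=\|(H-\bar H)\bar P_p\|,\qquad
\E_2:=\|E^H[p+w,\infty)\bar P_p\|,\qquad
\E_3:=\max_{j:\,\bar\epsilon_j\le p}(\epsilon_j-\bar\epsilon_j)^{1/2},
\]
where an empty maximum is zero. By the theorems above, each is $O(e^{-s(M-p)})$ as $M-p\to\infty$, for every $s<\lambda_*$.

\begin{theorem}\label{thm_opt}
Let $k\ge2$, $\jj>0$, $\lambda>\lambda_*$ and $i\in\{1,2\}$. There are no constants $C,T_0$ such that
\begin{equation}\label{eq_false}
\E_i\le Ce^{-\lambda(M-p)}
\end{equation}
for all finite qubit systems satisfying Assumption \ref{ass}, all one-point sets $X$, and all $M,p$ with $M-p\ge T_0$.
\end{theorem}

\begin{theorem}\label{thm_range}
Consider systems with $\Lambda\subset\mathbb Z^\nu$, local strength at most $\jj$, and integer range $\rr\ge1$, meaning that $\Phi(Z)=0$ when the $\ell^1$-diameter of $Z$ exceeds $\rr$.
\begin{itemize}
\item[(i)] If $\nu=1$, there is $C=C(\jj,\rr,w,\diam X)$ such that, for $T:=M-p\ge C$,
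\[
\max\{\E_1,\E_2,\E_3\}\le\exp\Big(-\frac{T\log T}{2\jj\rr}+CT\Big).
\]
\item[(ii)] Let $\nu=1$, $p=0$, $w\le\jj/5$ and $\delta>0$. For every sufficiently large $M$, there is a system with $d=3$ such that
\[
\min\{\E_1,\E_2,\E_3\}\ge\exp\Big(-(1+\delta)\frac{M\log M}{2\jj\rr}\Big).
\]
\item[(iii)] Let $\nu\ge2$, $p=0$ and $w\le\jj/5$. There is $C=C(\jj)$ such that, for every sufficiently large $M$, some nearest-neighbor system with $d=5$ has $\min\{\E_1,\E_2,\E_3\}\ge e^{-CM}$.
\end{itemize}
The systems in (ii) and (iii) have $|X|=1$, a unique ground state, and a gap of at least $\jj/5$.
\end{theorem}

These two theorems are proved in Appendices \ref{S_opt} and \ref{S_range}.

\subsection{Lemmas and Proof of Theorem \ref{thm_main}}
Locality enters only through the following lemma, proved in Subsection \ref{SS_imag}.

\begin{lemma}\label{lem_imag}
Let $0\le s<\lambda_*$, $S,Y\Subset\Gamma$ and $A\in\mathcal A_Y$.
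\begin{itemize}
\item[(i)] For $x\in S$, the operator $e^{sH_S}e^{-sH_{S\setminus\{x\}}}$ and its inverse have norm at most $e^{\theta(s)/2}$.
\item[(ii)] For $z\in\mathbb C$ with $|\re z|\le s$, we have $\|e^{zH_S}Ae^{-zH_S}\|\le e^{|Y\cap S|\theta(s)}\|A\|$.
\item[(iii)] If $A=A^*$, then $\|\re(e^{sH_S}Ae^{-sH_S})\|\le\cosh(|Y\cap S|\theta(s))\|A\|$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem_v}
For $0<s<\lambda_*$, we have $\re(e^{sK}H_Xe^{-sK})\ge-v(s)$.
\end{lemma}
\begin{proof}
Up to a constant, $K$ is the Hamiltonian of the interaction obtained by deleting the terms with $Z\subset X$. This interaction satisfies Assumption \ref{ass}. Lemma \ref{lem_imag}(iii), applied to each term of $H_X$ or to $H_X$ itself, gives the first two numbers in \eqref{eq_v}.

For the third, consider the entire function
\[
F(z):=\tfrac12\big(e^{zK}H_Xe^{-zK}+e^{-zK}H_Xe^{zK}\big)-H_X.
\]
It is even and vanishes at zero. For $|z|\le\lambda_*/2$, Lemma \ref{lem_imag}(ii) gives $\|F(z)\|\le((1+\sqrt2)^2+1)b_X\le7b_X$. By the Schwarz lemma, $\|F(s)\|\le28b_X(s/\lambda_*)^2$ for $s\le\lambda_*/2$. Since $\re(e^{sK}H_Xe^{-sK})=H_X+F(s)$, the claim follows.
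\end{proof}

The next lemma holds on any Hilbert space. It is proved in Subsection \ref{SS_weight}.

\begin{lemma}\label{lem_weight}
Let $K,V,B$ be bounded self-adjoint operators, where $B\ge0$ commutes with $K$. Suppose that $s>0$, $v\in\mathbb R$ and $\re(e^{sK}Ve^{-sK})\ge-v$. Put $A:=\min(K,M)+B+V$. If $t:=M-p-v>0$, then
\[
\|e^{s(K-M)}E^A(-\infty,p]\|\le\max\{1,(2st)^{-1/2}\}\,e^{-st}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Lemmas \ref{lem_v} and \ref{lem_weight} with $V=H_X$. The choice $B=0$ gives $A=\bar H$. With any cutoff $M'$, the choice $B=(K-M')_+$ gives $A=H$, and we may take $M'$ as large as we like. Hence
\begin{equation}\label{eq_weight}
\|e^{s(K-M)}\bar P_p\|\le\eta,\qquad \|e^{s(K-M)}P_r\|\le e^{-s(M-r-v(s))}\quad(r\in\mathbb R).
\end{equation}

(i): Combine \eqref{eq_weight} with
\begin{equation}\label{eq_sup}
\sup_y y_+e^{-sy}=\frac1{es},\qquad \sup_y y_+e^{-2sy}=\frac1{2es}.
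\end{equation}

(ii): Put $r:=p+1/s$. By Lemma \ref{lem_DK}(i) and part (i),
\[
\|E^H[r,\infty)\bar P_p\|\le s\|D\bar P_p\|\le\eta/e.
\]
This suffices if $q\ge r$. If $q<r$, note that $\|e^{s(K-M)}P_r\|\le e\eta$. Lemma \ref{lem_DK}(i) and \eqref{eq_sup} then give
\[
(q-p)\|E^H[q,r)\bar P_p\|\le\|D^{1/2}P_r\|\,\|D^{1/2}\bar P_p\|\le\frac{e\eta\cdot\eta}{2es}=\frac{\eta^2}{2s}.
\]
Adding the two contributions proves (ii).

(iii): Choose $0<s\le\lambda_*/2$ with $28b_X(s/\lambda_*)^2\le\gamma/2$. Then $t\ge\gamma/2$, and (i) applies.
\end{proof}

\subsection{Proof of Lemma \ref{lem_imag}}\label{SS_imag}
\begin{proof}
We start with two facts about matrices. First, if $W'=WG$ and $W(0)=I$, then
\begin{equation}\label{eq_lognorm}
\|W(s)^{\pm1}\|\le\exp\int_0^s\|\re G(u)\|\,du.
\end{equation}
This is the standard logarithmic-norm estimate. The vectors $\xi=W^*\xi_0$ and $\xi=W^{-1}\xi_0$ satisfy $\xi'=G^*\xi$ and $\xi'=-G\xi$, respectively, and in both cases $(\|\xi\|^2)'\le2\|\re G\|\,\|\xi\|^2$.

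Second, if $\|W\|\|W^{-1}\|\le e^c$ and $A=A^*$, then
\begin{equation}\label{eq_cosh}
\|\re(WAW^{-1})\|\le\cosh(c)\,\|A\|.
\end{equation}
Indeed, after multiplying $W$ by a positive scalar, its polar decomposition is $W=Ue^L$ with $L=L^*$ and $\|L\|\le c/2$. Then
\[
\re(WAW^{-1})=U\sum_{n\ge0}\frac{\operatorname{ad}_L^{2n}(A)}{(2n)!}\,U^*,
\]
and the map $\operatorname{ad}_L=[L,\cdot\,]$ has norm at most $c$.

We now prove (i), (iii), and the case $z=s$ of (ii), for all $s\in[0,\lambda_*)$, by induction on $|S|$. They are trivial for $S=\emptyset$. Let $x\in S$, $S':=S\setminus\{x\}$ and $W(s):=e^{sH_S}e^{-sH_{S'}}$. Then $W'=WG$ with
\[
G(s)=\sum_{Z\subset S,\ Z\ni x}e^{sH_{S'}}\Phi(Z)e^{-sH_{S'}}.
\]
Each nonzero term has $|Z\cap S'|\le k-1$. By (iii) for $S'$ and \eqref{eq_ode},
\[
\|\re G(s)\|\le\jj\cosh((k-1)\theta(s))=\tfrac12\theta'(s).
\]
So \eqref{eq_lognorm} proves (i) for $S$.

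Next, $H_{S\setminus Y}$ commutes with $A$. Hence $e^{sH_S}Ae^{-sH_S}=W_YAW_Y^{-1}$, where $W_Y:=e^{sH_S}e^{-sH_{S\setminus Y}}$. Removing the sites of $Y\cap S$ one at a time writes $W_Y$ as a product of $|Y\cap S|$ operators of the type in (i). Thus $\|W_Y\|\|W_Y^{-1}\|\le e^{|Y\cap S|\theta(s)}$. This gives (ii) for $z=s$, and (iii) follows from \eqref{eq_cosh}. The induction is complete.

For general $z$ in (ii), the imaginary part contributes only a unitary conjugation. Negative real parts are handled by replacing $\Phi$ with $-\Phi$, and $\theta$ is increasing.
\end{proof}

\subsection{Proof of Lemma \ref{lem_weight}}\label{SS_weight}
\begin{proof}
Let $P:=E^A(-\infty,p]$, which we may assume nonzero. Put $Y:=e^{s(K-M)}P$ and $\rho:=\|Y\|^2$. Choose unit vectors $\phi_n$ in the range of $P$ with $(Y^*Y-\rho)\phi_n\to0$, and set $u_n:=Y\phi_n$. Then $\|u_n\|^2\to\rho$. Since $A$ commutes with $P$,
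\[
\re\langle u_n,e^{sK}Ae^{-sK}u_n\rangle=\re\langle Y^*Y\phi_n,A\phi_n\rangle\le p\rho+o(1).
\]
On the other hand, the hypotheses give
\[
\re(e^{sK}Ae^{-sK})\ge\min(K,M)-v=M-v-(M-K)_+.
\]
Combining these, we obtain
\[
t\rho\le\langle u_n,(M-K)_+u_n\rangle+o(1).
\]
For $0<\beta\le t$ we have $(M-K)_+\le t-\beta+(M-K-t+\beta)_+$. Substituting $u_n=e^{s(K-M)}\phi_n$ and letting $n\to\infty$ yields
\[
\beta\rho\le\sup_y\,(\beta-t-y)_+e^{2sy}=\frac{e^{2s\beta-1}}{2s}\,e^{-2st}.
\]
The choice $\beta=\min\{t,1/(2s)\}$ proves the lemma.
\end{proof}

\section{Infinite Systems}\label{S_infinite}
\subsection{Setup}
Under Assumption \ref{ass}, the limit $\alpha_\tau(A)=\lim_{\Lambda\uparrow\Gamma}e^{i\tau H_\Lambda}Ae^{-i\tau H_\Lambda}$ exists in norm for every local $A$, uniformly for $\tau$ in compact subsets of $\mathbb R$ \cite[Theorem 6.2.4]{BR}. Let $\omega$ be a ground state of this dynamics, with GNS triple $(\mathcal H_\omega,\pi_\omega,\Omega)$. In this section, $H$ denotes the GNS Hamiltonian, so that
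\[
H\ge0,\qquad H\Omega=0,\qquad \pi_\omega(\alpha_\tau(A))=e^{i\tau H}\pi_\omega(A)e^{-i\tau H}.
\]

Fix $X\Subset\Gamma$, and put $V:=\pi_\omega(H_X)$ and $K:=H-V$ on $\Dom H$. Since $K$ is bounded below, $\bar H:=V+\min(K,M)$ is bounded. We define $D,P_p,\bar P_p$ as in Definition \ref{def}, and write $\Pi_N:=E^K(-\infty,N]$.

\subsection{Main Theorem}
\begin{theorem}\label{thm_inf}
Let $s,p,\eta$ be as in \eqref{eq_eta}. The ranges of $P_p$ and $\bar P_p$ lie in $\Dom e^{sK}\subset\Dom H$, and all statements of Theorem \ref{thm_main} hold with the same constants. In particular, for $q>p$,
\[
\|(H-\bar H)\bar P_p\|\le\frac\eta{es},\qquad
\|E^H[q,\infty)\bar P_p\|\le\frac\eta e+\frac{\eta^2}{2s(q-p)}.
\]
\end{theorem}

\begin{corollary}
Let $\epsilon_j:=\inf\{r:\operatorname{Rank}P_r\ge j+1\}$ and $\bar\epsilon_j:=\inf\{r:\operatorname{Rank}\bar P_r\ge j+1\}$.
\begin{itemize}
\item[(i)] If $\bar\epsilon_j\le p$, then $0\le\epsilon_j-\bar\epsilon_j\le\eta^2/(2es)$.
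\item[(ii)] Suppose that $p=0$, $\ker H=\mathbb C\Omega$ and $\sigma(H)\subset\{0\}\cup[\Delta,\infty)$ with $\Delta>0$. If $\ell:=\eta/e+\eta^2/(2s\Delta)<1$, then $\bar H$ has a simple isolated lowest eigenvalue, and its unit eigenvector satisfies $|\langle\Omega,\bar\Omega\rangle|^2\ge1-\ell^2$.
\end{itemize}
\end{corollary}
\begin{proof}
(i): The numbers $\epsilon_j,\bar\epsilon_j$ are the min-max values, so $\bar\epsilon_j\le\epsilon_j$. For $r$ slightly larger than $\bar\epsilon_j$, test $H$ on a $(j+1)$-dimensional subspace of the range of $\bar P_r$. This gives $\epsilon_j\le r+\eta(r)^2/(2es)$. Let $r\downarrow\bar\epsilon_j$, and use that $\eta$ is continuous and increasing.

(ii): For small $r>0$, Theorem \ref{thm_inf} gives $\|(I-|\Omega\rangle\langle\Omega|)\bar P_r\|<1$, so $\bar P_r$ has rank at most one. Since $\bar\epsilon_0\le0$, its rank is exactly one. Now apply the theorem with $p=0$ and $q=\Delta$.
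\end{proof}

\subsection{Lemmas and Proof of Theorem \ref{thm_inf}}
\begin{lemma}[Infinite extension of Lemma \ref{lem_v}]\label{lem_vinf}
For $0<s<\lambda_*$ and $\phi$ in the range of some $\Pi_N$,
\[
\re\langle e^{sK}\phi,Ve^{-sK}\phi\rangle\ge-v(s)\|\phi\|^2.
\]
\end{lemma}
\begin{proof}
Let $\Lambda\supset X$ run through an increasing sequence exhausting $\Gamma$, and put $K_\Lambda:=H_\Lambda-H_X$. The unitaries $U_\Lambda(\tau):=e^{i\tau K_\Lambda}e^{-i\tau H_\Lambda}$ and $U(\tau):=e^{i\tau K}e^{-i\tau H}$ satisfy
\[
U_\Lambda'=-iU_\Lambda\,e^{i\tau H_\Lambda}H_Xe^{-i\tau H_\Lambda},\qquad
U'=-iU\,\pi_\omega(\alpha_\tau(H_X)).
\]
The second equation holds on $\Dom H$, and hence everywhere in integrated form. The Dyson series show that $\pi_\omega(U_\Lambda(\tau))\to U(\tau)$ in norm. Consequently, the functions
\[
f_\Lambda(z):=\langle\phi,\pi_\omega(e^{zK_\Lambda}H_Xe^{-zK_\Lambda})\phi\rangle
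\]
converge on the imaginary axis to the entire function $f(z):=\langle e^{\bar zK}\phi,Ve^{-zK}\phi\rangle$. By Lemma \ref{lem_imag}(ii), they are locally uniformly bounded on the strip $|\re z|<\lambda_*$. Vitali's theorem gives $f_\Lambda(s)\to f(s)$. Finally, $\re f_\Lambda(s)\ge-v(s)\|\phi\|^2$ by Lemma \ref{lem_v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_inf}]
Write $A\in\{H,\bar H\}$ as $A=g(K)+V$, and put $A_N:=g(K)+\Pi_NV\Pi_N$. Then $A_N\psi\to A\psi$ on the common domain of these operators. Hence $\chi(A_N)\to\chi(A)$ strongly for every bounded continuous $\chi$ \cite[Theorems VIII.20 and VIII.25]{RS}.

Let $p<p'<M-v(s)$. Choose $0\le\chi\le1$ equal to one on $(-\infty,p]$ and to zero on $[p',\infty)$. The range of $\Pi_N$ reduces $A_N$, and $K$ is bounded there. By Lemma \ref{lem_vinf}, we may apply Lemma \ref{lem_weight} on that range. For every $L$, this gives
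\[
\|e^{s(K-M)}\Pi_L\,\chi(A_N)\Pi_N\|\le\eta(p').
\]
Let $N\to\infty$, multiply on the right by $E^A(-\infty,p]$, and then let $p'\downarrow p$ and $L\to\infty$. By monotone convergence, the range of $E^A(-\infty,p]$ lies in $\Dom e^{sK}$ and $\|e^{s(K-M)}E^A(-\infty,p]\|\le\eta$.

For $A=H$ the cutoff is again arbitrary, so both estimates in \eqref{eq_weight} hold. They supply the domain and boundedness hypotheses of Lemma \ref{lem_DK}(i). The rest of the proof of Theorem \ref{thm_main} applies without change.
\end{proof}

\appendix
\section{A Counterexample to Any Faster Rate}\label{S_opt}
We first show that Lemma \ref{lem_imag}(ii) is sharp for one-site observables at every imaginary time. We write $\sigma^X,\sigma^Z$ for the Pauli matrices.

\begin{proposition}\label{prop_tree}
For $0\le s<\lambda_*$, the supremum of $\|e^{sH_\Lambda}\sigma_o^Ze^{-sH_\Lambda}\|$ over finite qubit systems with a marked site $o$, satisfying Assumption \ref{ass} and having no one-site terms, equals $e^{\theta(s)}$.
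\end{proposition}
\begin{proof}
Only the lower bound needs proof. Fix $m\ge1$. We define rooted systems $\Lambda_h$ with Hamiltonians $H_h$ recursively. The system $\Lambda_0$ is a single site, with $H_0=H_0^-=0$. The system $\Lambda_{h+1}$ consists of a new root $o$ and $m$ groups of $k-1$ copies of $\Lambda_h$. Let $C_i$ be the set of roots in the $i$th group, let $H^-_{h+1}$ be the sum of the Hamiltonians of all the copies, and set
\[
H_{h+1}:=H_{h+1}^-+\frac{\jj}{m+1}\sum_{i=1}^m\sigma_o^X\prod_{y\in C_i}\sigma_y^Z.
\]
Every site belongs to at most $m+1$ terms, so Assumption \ref{ass} holds.

Let $|\pm\rangle$ be the eigenvectors of $\sigma^X$, with $\sigma^Z|\pm\rangle=|\mp\rangle$, and put
\[
g:=2^{-1/2}\big(|+\rangle^{\otimes(k-1)}+|-\rangle^{\otimes(k-1)}\big).
\]
Define isometries $\iota_h$ from $\mathbb C^2$ into the state space of $\Lambda_h$ by
\[
\iota_0:=I,\qquad \Xi_h:=\iota_h^{\otimes(k-1)}g,\qquad \iota_{h+1}\xi:=\xi\otimes\Xi_h^{\otimes m}.
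\]
They intertwine the Pauli matrices with their copies at the root. Let
\[
\theta_0:=0,\qquad \theta_{h+1}(s):=2\jj\int_0^s\cosh((k-1)\theta_h(u))\,du.
\]
These Picard iterates for \eqref{eq_ode} increase to $\theta$ on $[0,\lambda_*)$.

Put $W_h(s):=e^{sH_h}e^{-sH_h^-}$ and $S_h(s):=e^{sH_h}\sigma_o^Ze^{-sH_h}=W_h\sigma_o^ZW_h^{-1}$. By Lemma \ref{lem_imag}, $W_h^{\pm1}$ and $S_h$ are bounded uniformly in $m$ on compact subsets of $[0,\lambda_*)$. We claim that, for fixed $h$ and $s$,
\begin{equation}\label{eq_mf}
\|W_h\iota_h-\iota_he^{\theta_h\sigma^X/2}\|\to0,\qquad
\|S_h\iota_h-\iota_he^{\theta_h\sigma^X}\sigma^Z\|\to0\qquad(m\to\infty).
\end{equation}
The first relation implies the corresponding one for inverses, and hence the second relation. It is trivial for $h=0$.

Assume \eqref{eq_mf} for $h$. We have $W_{h+1}'=W_{h+1}G$ with
\[
G=\frac\jj{m+1}\,\sigma_o^X\sum_{i=1}^mY_i,
\]
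where $Y_i$ is the copy of $S_h^{\otimes(k-1)}$ on the $i$th group. The induction hypothesis gives
\[
y:=\langle\Xi_h,S_h^{\otimes(k-1)}\Xi_h\rangle\longrightarrow
\langle g,(e^{\theta_h\sigma^X}\sigma^Z)^{\otimes(k-1)}g\rangle=\cosh((k-1)\theta_h).
\]
The vectors $(Y_i-y)\Xi_h^{\otimes m}$ are pairwise orthogonal and uniformly bounded, so their sum has norm $O(\sqrt m)$. Therefore
\[
\|G\iota_{h+1}-\tfrac12\theta_{h+1}'\iota_{h+1}\sigma^X\|\to0.
\]
It follows that the $s$-derivative of $W_{h+1}\iota_{h+1}e^{-\theta_{h+1}\sigma^X/2}$ tends to zero in norm, and it is bounded on compact intervals. Dominated convergence gives \eqref{eq_mf} for $h+1$.

Thus $\liminf_m\|S_h(s)\|\ge e^{\theta_h(s)}$. Now let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_opt}]
All constants below are uniform over the systems in the statement.

\emph{The norm error.} Suppose that \eqref{eq_false} holds for $i=1$. Apply Lemma \ref{lem_DK}(ii) with $A=\bar H$, $B=H$, $Q=I-\bar P_{p+1}$ and $q=p+1$, which is allowed because $H\ge\bar H$. It gives $\|(I-\bar P_{p+1})P_p\|\le\|D\bar P_{p+1}\|$. Since also $\|E^K[M+1,\infty)\bar P_{p+1}\|\le\|D\bar P_{p+1}\|$, we obtain
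\[
\|E^K[M+1,\infty)P_p\|\le2\|D\bar P_{p+1}\|.
\]
The operators $K$ and $H$ do not depend on $M$. Hence, for a suitable $C_1$,
\[
\|E^K[y,\infty)P_x\|\le C_1e^{-\lambda(y-x)}\qquad(x,y\in\mathbb R).
\]

Let $R(z):=e^{zK}e^{-zH}$. Decompose $R(s)$ into the blocks $E^K[n+l,n+l+1)R(s)E^H[n,n+1)$, with $n,l\in\mathbb Z$. For fixed $l$, these blocks have mutually orthogonal initial spaces and mutually orthogonal final spaces. So
\[
\|R(s)\|\le\sum_{l\in\mathbb Z}e^{s(l+1)}\min\{1,C_1e^{-\lambda(l-1)}\},
\]
which is bounded on compact subsets of $(0,\lambda)$. Since $\|R(z)\|=\|R(\re z)\|$, Cauchy's estimate bounds $R'(s)$ on such subsets too. Replacing $\Phi$ by $-\Phi$ and taking adjoints bounds $R(s)^{-1}$. Therefore
\begin{equation}\label{eq_bdd}
e^{sK}H_Xe^{-sK}=-R'(s)R(s)^{-1}
\end{equation}
is bounded uniformly over all the systems, for $s$ in any compact subset of $(0,\lambda)$.

Choose $0<a<\jj$ so small that $\lambda':=\pi/(4(k-1)(\jj-a))<\lambda$. Take the systems of Proposition \ref{prop_tree} with strength $\jj-a$, add the term $a\sigma_o^Z$, and let $X=\{o\}$. By that proposition, the supremum of the norm of \eqref{eq_bdd} over these systems diverges as $s\uparrow\lambda'$. This is a contradiction.

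\emph{The leakage.} Suppose that \eqref{eq_false} holds for $i=2$. We may assume $\lambda<2\lambda_*$, and we choose $\lambda/2<s<s'<\lambda_*$. Let $T:=M-p$ be large. Theorem \ref{thm_main}(i) gives
\[
\|D\bar P_{p-T}\|=O(e^{-2sT}),\qquad \|P_{p+w}D\bar P_p\|=O(e^{-2sT}).
\]
By \eqref{eq_lognorm} and Lemma \ref{lem_imag}, $\|e^{sH}e^{-sK}\|=O(1)$. Using \eqref{eq_weight} with $s'$, we get
\[
\|E^H[M+T,\infty)D\bar P_p\|\le e^{-sT}\|e^{sH}e^{-sK}\|\,\|De^{-(s'-s)(K-M)}\|\,\|e^{s'(K-M)}\bar P_p\|=O(e^{-2sT}).
\]
The remaining part of $D\bar P_p$ is $QDF$, where $Q:=E^H[p+w,M+T)$ and $F:=E^{\bar H}(p-T,p]$. Writing $D=(H-p)-(\bar H-p)$ gives
\[
\|QDF\|\le3T\|QF\|\le3T\E_2.
\]
Thus $\E_1=O(Te^{-\lambda T})$. This contradicts the case $i=1$, applied with any rate between $\lambda_*$ and $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm_range}}\label{S_range}
\subsection{The upper bound in one dimension}
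Assumption \ref{ass} holds with $k=\rr+1$. Constants in this subsection depend only on $\jj,\rr,w$ and $\diam X$. We have $e^{sK}e^{-sH}=\sum_ns^n\mathcal L^n(I)/n!$, where
\[
\mathcal L(A):=KA-AH=\sum_{Z\not\subset X}[\Phi(Z),A]-\sum_{Z\subset X}A\Phi(Z)
\]
and the sums run over $Z\subset\Lambda$.

Let $A$ be supported in an interval $J\supset X$ of $l$ sites. The terms with $Z\subset J$ are supported in $J$ and have total norm at most $2\jj l\|A\|$. Every other nonzero term has $Z$ meeting both $J$ and one of the $2\rr$ nearest sites outside $J$. These terms have total norm at most $4\jj\rr\|A\|$, and each is supported in an interval of $l+\rr$ sites containing $J$. The functions
\[
F_l(s):=\exp\big(2\jj ls+2(e^{2\jj\rr s}-1)\big)
\]
satisfy $F_l(0)=1$ and $F_l'=2\jj lF_l+4\jj\rr F_{l+\rr}$. By induction on $n$, it follows that $\|\mathcal L^n(A)\|\le F_l^{(n)}(0)\|A\|$. Hence $\|e^{sK}e^{-sH}\|\le F_l(s)$ for all $s\ge0$, with $l=\diam X+1$. For $s_T:=\log T/(2\jj\rr)$, this gives
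\[
\zeta:=\|e^{s_T(K-M)}P_{p+w}\|\le e^{-s_T(T-w)}F_l(s_T)\le\exp\Big(-\frac{T\log T}{2\jj\rr}+O(T)\Big).
\]
For large $T$, both $\|DP_{p+w}\|$ and $\|E^K[M,\infty)P_{p+w}\|$ are at most $\zeta$.

We now transfer this bound to $\bar P_p$. Let $Q:=E^H[p+w,\infty)$ and $r:=p+w/2$. For a unit vector $\psi$ in the range of $Q$,
\[
\langle\psi,\bar H\psi\rangle\ge r-\langle\psi,(r-\bar H)_+\psi\rangle\ge r-\int_{-\infty}^r\|Q\bar P_y\|^2\,dy.
\]
By Theorem \ref{thm_main}(ii) with $s=\lambda_*/2$, the integrand is $O(e^{-\lambda_*(M-y)})$. So $Q\bar HQ\ge(p+w/4)Q$ for large $T$. Lemma \ref{lem_DK}(ii), with $A=H$ and $B=\bar H$, yields
\[
\E_2=\|Q\bar P_p\|\le4\zeta/w,\qquad\text{and hence}\qquad \|E^K[M,\infty)\bar P_p\|\le(1+4/w)\zeta.
\]
Finally, split the spectrum of $K$ at $M+T^2$, and use \eqref{eq_weight} with $s=\lambda_*/2$ on the upper part. For $\alpha\in\{\frac12,1\}$ and large $T$,
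\[
\|D^\alpha\bar P_p\|\le T^2(1+4/w)\zeta+e^{-\lambda_*T^2/4}.
\]
We have $\E_1=\|D\bar P_p\|$, and $\E_3\le\|D^{1/2}\bar P_p\|$ by the min-max principle. This proves (i).

\subsection{A criterion for lower bounds}
\begin{lemma}\label{lem_lower}
Suppose that $H_\Lambda=K_0+H_X$ up to a constant, with $\|H_X\|=a>0$. Let $\Omega_0,\Omega_1$ be orthonormal vectors in a $K_0$-invariant subspace $\mathcal S$, and assume that
\begin{itemize}
\item $K_0\Omega_0=0$, and $K_0\ge\Delta_0\ge4a$ on $\Omega_0^\perp$;
\item $H_X$ acts on $\mathcal S$ as $a(|\Omega_0\rangle\langle\Omega_1|+|\Omega_1\rangle\langle\Omega_0|)$.
\end{itemize}
Then $H$ has a unique ground state and a gap of at least $\Delta_0-a$. There is $c=c(a)>0$ such that, for $p=0$, $w\le\Delta_0-a$ and $M\ge\Delta_0$,
\[
\min\{\E_1,\E_2,\E_3\}\ge\frac{c\,\|E^{K_0}[M+2a,\infty)\Omega_1\|}{(M+\|K_0\|)^2}.
\]
\end{lemma}
\begin{proof}
The lowest eigenvalue $E_0$ of $K_0+H_X$ lies in $[-a,0]$, and the next is at least $\Delta_0-a$. This proves the gap bound. We have $K=K_0-E_0$ and $-a\le\bar\epsilon_0\le0$.

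Both $H$ and $\bar H$ preserve $\mathcal S$ and are strictly positive on $\mathcal S^\perp$. Solving the eigenvalue equations in $\mathcal S$, we find the ground-state vectors
\[
\psi=\Omega_0-aK^{-1}\Omega_1,\qquad \bar\psi=\Omega_0-a(\min(K,M)-\bar\epsilon_0)^{-1}\Omega_1,
\]
where the inverses are taken on $\Omega_0^\perp$. Their norms lie in $[1,2]$.

Let $\Pi:=E^{K_0}[M+2a,\infty)$ and $\mu:=\|\Pi\Omega_1\|$. On the range of $\Pi$ we have $K\ge M+2a$ and $D\ge2a$. Therefore
\[
\E_1\ge\frac{\|D\bar\psi\|}{2}\ge\frac{a^2\mu}{M+a},\qquad
\E_3^2\ge\epsilon_0-\bar\epsilon_0\ge\frac{\langle\psi,D\psi\rangle}{4}\ge\frac{a^3\mu^2}{2\|K\|^2}.
\]
For any scalar $z$, comparing the $\Omega_0$-components gives $|1-z|\le\|\bar\psi-z\psi\|$, and so $\|\bar\psi-\psi\|\le3\|\bar\psi-z\psi\|$. Hence
\[
\E_2\ge\frac{\|\Pi(\bar\psi-\psi)\|}6\ge\frac{a\mu}6\Big(\frac1{M+a}-\frac1{M+2a}\Big).\qedhere
\]
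\end{proof}

In both examples below, each site has a vacant state $0$, and $n_x$ is the projection onto its orthogonal complement at site $x$. The vector $\Omega_0$ is the all-vacant state.

\subsection{The lower bound in one dimension}
Let $0<a\le\jj/8$, $u:=2\jj-4a$, $n\ge2$ and $\Lambda:=\{0,\dots,(n-1)\rr\}$, with site states $0,1,2$. For $1\le l<n$, let
\[
h_l:=|1\cdots12\rangle\langle20\cdots0|+\text{h.c.}
\]
act on the sites $(l-1)\rr,\dots,l\rr$. Put $X:=\{0\}$ and
\[
K_0:=\frac u2(n_0+n_1)+u\sum_{x\ge2}n_x+a\sum_lh_l,\qquad H_X:=a(|2\rangle\langle0|+|0\rangle\langle2|).
\]
The first term of $K_0$ is assigned to the set $\{0,1\}$. After subtracting constants from the diagonal terms, the strength at each site is at most $u/2+2a=\jj$. Since $h_l\ge-n_{(l-1)\rr}$, we have $K_0\ge(\jj-3a)\sum_xn_x$. Also $\|K_0\|\le Cn$, with $C=C(\jj,\rr)$.

For $1\le l\le n$, let $\Omega_l$ have a $2$ at site $(l-1)\rr$, with $1$'s to its left and $0$'s to its right. Lemma \ref{lem_lower} applies with $\mathcal S=\operatorname{span}\{\Omega_0,\dots,\Omega_n\}$ and $\Delta_0=\jj-3a$.

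On the span of $\Omega_1,\dots,\Omega_n$, the operator $K_0$ is a Jacobi matrix with off-diagonal entries $a$. Its eigenvalues $0\le\kappa_1<\dots<\kappa_n\le Cn$ are simple, and $\kappa_n\ge\langle\Omega_n,K_0\Omega_n\rangle=u\rr(n-1)$. The projection onto the top eigenvector is $\prod_{i<n}(K_0-\kappa_i)/(\kappa_n-\kappa_i)$. Its matrix element between $\Omega_n$ and $\Omega_1$ is $a^{n-1}/\prod_{i<n}(\kappa_n-\kappa_i)$. Hence
\[
\|E^{K_0}[u\rr(n-1),\infty)\Omega_1\|\ge\Big(\frac a{Cn}\Big)^{n-1}.
\]
Take $n-1=\lceil(M+2a)/(u\rr)\rceil$. By Lemma \ref{lem_lower}, all three errors are at least
\[
\exp\Big(-\frac{M\log M}{u\rr}-O(M)\Big).
\]
Choosing $a$ so small that $2\jj/u<1+\delta$ proves (ii).

\subsection{The lower bound in two dimensions}
We need rooted trees in $\mathbb Z^2$ with $n$ vertices that can be grown from the root in at least $n!/C^n$ orders. Their existence is due to Bouch \cite{Bouch}, and Tasaki \cite{Tasaki} treats every size. For completeness, we give a short construction that suffices here.

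Let $\Lambda:=\{0,\dots,L-1\}^2$, with $n:=L^2\ge4$ and root $o:=(0,0)$. The parent of $x\ne o$ is obtained by lowering by one the coordinate with the smaller $2$-adic valuation, choosing the first coordinate in a tie. Here $0$ has valuation $\infty$. This defines a spanning tree in which each vertex has at most two children.

Call the larger of the two valuations the level of $x$. The level does not decrease from a child to its parent. Let $N_x$ be the number of descendants of $x$, including $x$. If $x$ has finite level $l$, its descendants form a connected set with no coordinate in $2^{l+1}\mathbb Z$, so $N_x\le4^{l+1}$. At most $2^{1-l}n$ vertices have level $l$, and at most $2L$ have infinite level. Thus
\[
\sum_x\log N_x\le n\log4\sum_{l\ge0}(l+1)2^{1-l}+2L\log n\le14n.
\]
By the hook formula for trees \cite[Section 5.1.4]{Knuth}, the number of orderings of $\Lambda$ in which parents precede children is
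\begin{equation}\label{eq_hook}
\frac{n!}{\prod_xN_x}\ge n!\,e^{-14n}\ge(e^{-30}n)^{n-1}.
\end{equation}

Give each site five states: the vacant state $0$, and the four subsets $S$ of the two directions $\{\text{right},\text{up}\}$. If $y$ is the child of $x$ in direction $i$, put
\[
h_{xy}:=\sum_{S\not\ni i}|S\cup\{i\},\emptyset\rangle\langle S,0|+\text{h.c.}
\]
Then $-n_x\le h_{xy}\le n_x$. With $a:=\jj/15$ and $X:=\{o\}$, set
\[
K_0:=6a\sum_xn_x+a\sum_{(x,y)}h_{xy},\qquad H_X:=a(|\emptyset\rangle\langle0|+|0\rangle\langle\emptyset|).
\]
The term $6an_o$ is assigned to one of the edges at the root. The strength at each site is at most $15a=\jj$, and
\[
4a\sum_xn_x\le K_0\le8a\sum_xn_x.
\]

For a subtree $R$ containing $o$, let $|R\rangle$ be the state in which the sites outside $R$ are vacant and each site of $R$ records the directions of its children in $R$. These vectors and $\Omega_0$ span a $K_0$-invariant subspace $\mathcal S$, on which $h_{xy}$ adds or removes the leaf $y$. Lemma \ref{lem_lower} applies with $\Omega_1=|\{o\}\rangle$ and $\Delta_0=4a$.

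To pass from $\{o\}$ to $\Lambda$ in $n-1$ steps, one must add a leaf at every step. So \eqref{eq_hook} gives, with $c_0:=e^{-30}a$,
\[
(c_0n)^{n-1}\le\langle\Lambda|K_0^{n-1}\Omega_1\rangle\le(c_0n/2)^{n-1}+(8an)^{n-1}\|E^{K_0}[c_0n/2,\infty)\Omega_1\|.
\]
The last norm is therefore at least $\frac12(e^{-30}/8)^{n-1}$. Choose the smallest $L\ge2$ with $c_0n/2\ge M+2a$. Then $n=O(M)$, and Lemma \ref{lem_lower} proves (iii) for $\nu=2$. The same system lies in $\mathbb Z^\nu$ for every $\nu\ge2$. \qed

\section{A further application of the weighted-energy method}\label{S_block}
The operator $B$ in Lemma \ref{lem_weight} also lets us treat the one-block truncation of \cite{AKL} and the many-block truncation of \cite{KS}.

\subsection{Notation and setup}
Let $L_1,\dots,L_n$ be disjoint subsets of $\Lambda\Subset\Gamma$, and let $M_1,\dots,M_n\ge0$. Put
\[
K_i:=H_{L_i}-\min\sigma(H_{L_i}),\qquad \tilde H:=H_\Lambda-\sum_{i=1}^n(K_i-M_i)_+.
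\]
Let $V_i$ be the sum of the terms of $H_\Lambda$ that meet both $L_i$ and $\Lambda\setminus L_i$, and let $b_i$ be the sum of their norms. In this appendix, $\epsilon_j$ and $\tilde\epsilon_j$ are the ordered eigenvalues of $H_\Lambda$ and $\tilde H$.

\subsection{Spectral stability of the block-truncated Hamiltonian}
\begin{theorem}\label{thm_block}
Let $0<s<\lambda_*$ and $p\ge0$. Suppose that, for every $i$,
\[
t_i:=M_i-p-b_i\Big(1+\sec\frac{\pi s}{2\lambda_*}\Big)\ge\frac1{2s}.
\]
Then, with $\tilde P:=E^{\tilde H}(-\infty,\tilde\epsilon_0+p]$, and for every $j$ with $\tilde\epsilon_j\le\tilde\epsilon_0+p$,
\[
\|(H_\Lambda-\tilde H)\tilde P\|\le\frac1{es}\sum_ie^{-st_i},\qquad
0\le\epsilon_j-\tilde\epsilon_j\le\frac1{2es}\sum_ie^{-2st_i}.
\]
\end{theorem}

\begin{remark}
In the notation of \cite[Theorem 2.6]{AKL}, centering the terms gives $\jj=g/2$ and $b_1\le|\partial L|/2$. Take $n=1$ and $s=\lambda=1/(2gk)$. The norm bound above is then at most
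\[
\frac1{e\lambda}\,e^{-\lambda(\Delta\tau-\Delta\tilde\epsilon-2|\partial L|)},
\]
provided that $\Delta\tau-\Delta\tilde\epsilon\ge2|\partial L|+gk$. With this proviso, the estimate of \cite{AKL} is volume-uniform, and its offset $33|\partial L|$ can be lowered to $2|\partial L|$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_block}]
Fix $i$. We can write
\[
\tilde H=\min(K_i,M_i)+B_i+V_i+c_i,
\]
where $c_i\in\mathbb R$, and $B_i$ is supported in $\Lambda\setminus L_i$ with $\min\sigma(B_i)=0$. Testing $\tilde H$ on a product of ground states of $K_i$ and $B_i$ gives $\tilde\epsilon_0\le c_i+b_i$. Hence $\tilde P\le E^{\tilde H-c_i}(-\infty,p+b_i]$.

Each term of $V_i$ meets $L_i$ in at most $k-1$ sites. By Lemma \ref{lem_imag}(iii) and \eqref{eq_ode},
\[
\re(e^{sK_i}V_ie^{-sK_i})\ge-b_i\sec\frac{\pi s}{2\lambda_*}.
\]
Lemma \ref{lem_weight} now gives $\|e^{s(K_i-M_i)}\tilde P\|\le e^{-st_i}$. Apply \eqref{eq_sup} and sum over $i$. This bounds both $\|(H_\Lambda-\tilde H)\tilde P\|$ and $\|\tilde P(H_\Lambda-\tilde H)\tilde P\|$, and the min-max principle gives the eigenvalue estimate.
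\end{proof}

\end{document}
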